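\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,thmtools,thm-restate,geometry,hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Definition,sibling=thm,style=definition]{defn}
\declaretheorem[name=Example,sibling=thm,style=definition]{example}
\declaretheorem[name=Question,sibling=thm,style=definition]{question}
\declaretheorem[name=Claim,sibling=thm,style=remark]{claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\diam}{{\sf diam}_\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

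\title{A characterisation of asymptotically spherical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosendal and Zomback gave a sufficient condition for a topological group to be asymptotically spherical. We give a necessary and sufficient condition, and show by examples that theirs is not necessary. We also determine which groups are asymptotically spherical, and which have bounded eccentricity, among hyperbolic groups, compactly generated locally compact groups with non-compact identity component, and finitely generated groups not of intermediate growth. In particular, no higher rank lattice has bounded eccentricity.
\end{abstract}

\maketitle
\tableofcontents

\section{Length functions and shortcuts}

A \emph{pseudolength function} on a group $G$ is a map $\ell\colon G\to[0,\infty[$ with
$$
\ell(1)=0,\qquad \ell(x\inv)=\ell(x),\qquad \ell(xy)\le\ell(x)+\ell(y).
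$$
It is a \emph{length function} if it vanishes only at $1$. On a topological group, a length function $\ell$ is \emph{compatible} if its balls form a neighbourhood basis at $1$. It is \emph{maximal} if, in addition, each compatible length function is at most $K\ell+C$ for some constants $K,C$.

Throughout, $G$ is a metrisable group with an unbounded maximal length function. Bounded sets and the notation $x\to\infty$ refer to this function, and $\PP$ is the set of all pseudolength functions quasi-isometric to it. For instance, if $G$ acts isometrically on a metric space and an orbital map $g\mapsto ga$ is a quasi-isometric embedding, then $g\mapsto d(ga,a)$ belongs to $\PP$. For $p,q\in\PP$, put
$$
\alpha(p,q)=\log\limsup_{x\to\infty}\frac{p(x)}{q(x)}-\log\liminf_{x\to\infty}\frac{p(x)}{q(x)},
$$
and let $\diam(G)$ be the supremum of $\alpha$ over pairs of maximal length functions.

\begin{defn}[\cite{RZ}]
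The group $G$ is \emph{asymptotically spherical} if $\diam(G)=0$. It has \emph{bounded eccentricity} if $\diam(G)<\infty$.
\end{defn}

The main theorem of C. Rosendal and J. Zomback \cite[Theorem 1.1]{RZ} says that $G$ is asymptotically spherical if it acts as above on a space that is both asymptotically geodesic and two-point homogeneous up to bounded error. They leave a full characterisation open, and our main result supplies one. To state it, consider factorisations
\begin{equation}\label{eq:fact}
x=a_0\,g^{\pm1}a_1\,g^{\pm1}\cdots g^{\pm1}a_m,
\end{equation}
where $m\ge0$, the $a_i$ are arbitrary and the signs are independent. For $\ell\in\PP$, $r\ge0$ and $0<c<1$, define
$$
\ell[g,r](x)=\inf\Big(\sum_{i=0}^m\ell(a_i)+mr\Big),\qquad \ell_{g,c}=\ell[g,c\,\ell(g)],
$$
with the infimum taken over all such factorisations. Thus $\ell_{g,c}$ measures length when $g$ is available as a shortcut at $c$ times its usual price.

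\begin{restatable}{thm}{main}\label{thm:main}
For any $\ell\in\PP$, the following are equivalent.
\begin{enumerate}
\item $G$ is asymptotically spherical.
\item For all $0<c<1$, we have $\displaystyle\limsup_{g\to\infty}\,\limsup_{x\to\infty}\frac{\ell_{g,c}(x)}{\ell(x)}<1$.
\item For every $0<\epsilon<1$, there is $\delta>0$ so that, for each sufficiently large $g$, all sufficiently large $x$ have a factorisation \eqref{eq:fact} with
$$
m\ell(g)\ge\delta\,\ell(x)\qquad\&\qquad\sum_{i=0}^m\ell(a_i)+m\ell(g)\le\ell(x)+\epsilon\, m\ell(g).
$$
\end{enumerate}
\end{restatable}

In words, every large element must fill a definite proportion of an almost geodesic path to every much larger element. The statement and the plan of proof are modelled on a theorem of D. Lenz \cite{Lenz}: a minimal subshift satisfies a uniform subadditive ergodic theorem exactly when disjoint copies of any given word fill a definite proportion of all long words. Shortcut metrics go back at least to the counting functions of K. Fujiwara \cite{Fuj}.

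We also show that the geodesic hypothesis of \cite[Theorem 1.1]{RZ} can be deleted, and that homogeneity is only needed up to sublinear error.

\begin{restatable}{thm}{twopoint}\label{thm:twopoint}
Suppose $\ell\in\PP$ has the following property. For all $\epsilon,R>0$, if $g$ is sufficiently large and $|\ell(h)-\ell(g)|\le R$, then $h=ag^{\pm1}b$ for some $a,b$ with $\ell(a),\ell(b)\le\epsilon\ell(g)$. Then $G$ is asymptotically spherical.
\end{restatable}

One might hope that Theorem \ref{thm:twopoint} has a converse, or at least that $\delta$ can be taken close to $1$ in Theorem \ref{thm:main}. Section \ref{sec:polish} shows that both hopes fail for Polish groups. It also turns the Banach space examples of \cite{RZ} into an equivalence.

We next turn to locally compact groups, which we always assume to be compactly generated. For a compact group $F$ of orthogonal transformations of a Euclidean space $V\neq0$, set
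$$
w(F)=\min_{|u|=|v|=1}\ \max_{f\in F}\ |\langle fu,v\rangle|.
$$
Then $w(F)>0$ exactly when $F$ is irreducible, and $w(F)=1$ exactly when $F$ is transitive on the lines of $V$.

\begin{restatable}{thm}{discrete}\label{thm:discrete}
Let $G$ be an infinite finitely generated group that is not of intermediate growth. Then $G$ has bounded eccentricity if and only if it has a normal subgroup $\Z^d$ of finite index such that the group $F$ induced on $\R^d$ by conjugation is irreducible. In that case, $\diam(G)=-2\log w(F)$. In particular, $G$ is asymptotically spherical if and only if it is virtually cyclic.
\end{restatable}

According to \cite{RZ}, S. Hurtado asked whether higher rank lattices have bounded eccentricity. They do not, even if one only compares word metrics of finite generating sets (Proposition \ref{prop:exp}). For non-elementary hyperbolic discrete groups, unboundedness was known from E. Oreg\'on-Reyes \cite{Ore}. The formula also gives $\diam(C_4\ltimes\Z^2)=\log2$, which answers a question in \cite[Section 4]{RZ}.

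\begin{restatable}{thm}{connected}\label{thm:connected}
Let $G$ be locally compact with non-compact identity component. Then $G$ has bounded eccentricity if and only if its quotient by some compact normal subgroup is either
\begin{enumerate}
\item $F\ltimes\R^d$, with $F\le{\sf O}(d)$ closed and irreducible, or
\item an open subgroup of ${\sf Aut}(\mathfrak g)$ that permutes the simple ideals of $\mathfrak g$ transitively, where $\mathfrak g$ is semisimple without compact ideals.
\end{enumerate}
It is asymptotically spherical if and only if, moreover, $F$ is transitive on lines, respectively, $\mathfrak g$ has real rank one.
\end{restatable}

Call $G$ \emph{hyperbolic} if some word length function in $\PP$ has a Gromov hyperbolic Cayley graph. By a \emph{rank one group} we mean one of two things: an open subgroup of the isometry group of a rank one symmetric space of non-compact type, or a closed cocompact group of automorphisms of a locally finite tree with infinitely many ends that is $2$-transitive on the ends.

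\begin{restatable}{thm}{hyperbolic}\label{thm:hyp}
For a hyperbolic group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has bounded eccentricity.
\item $G$ is asymptotically spherical.
\item $G=B\langle t\rangle B$ for a bounded set $B$ and a loxodromic element $t$.
\end{enumerate}
If $G$ is locally compact, these hold if and only if its quotient by some compact normal subgroup is $\Z$, $D_\infty$, $\R$, ${\sf Isom}(\R)$ or a rank one group.
\end{restatable}

The last statement relies on work of Caprace, Cornulier, Monod and Tessera \cite{CCMT}. Our classification of locally compact groups is not complete. It omits the groups of intermediate growth, except for branch groups (Proposition \ref{prop:branch}). It also omits the non-discrete, non-hyperbolic groups with compact identity component.

\begin{question}
Does every asymptotically spherical locally compact group occur in Theorem \ref{thm:connected} or Theorem \ref{thm:hyp}?
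\end{question}

\section{The pseudometric on pseudolength functions}

We use two facts from \cite[Chapter 2]{Ros}. First, $\PP$ contains the word length function $\rho_A$ of some bounded generating set $A$. Secondly, in the locally compact case, $A$ may be any compact generating set, and the bounded sets are the relatively compact ones. Note also that, if $p,q\in\PP$ and $a>\limsup p/q$, then $p\le aq+C$ for some $C$.

\begin{lemma}\label{lem:reg}
Every $p\in\PP$ differs from a maximal length function by a bounded function. Hence $\diam(G)$ is the $\alpha$-diameter of $\PP$.
\end{lemma}

\begin{proof}
Let $\ell$ be maximal and $p\le K\ell+C$. Define a pseudolength function by
$$
q(x)=\inf\Big(K\sum_{i=0}^m\ell(a_i)+\sum_{i=1}^m\big(p(b_i)+C\big)\;\Big|\;m\ge0,\ x=a_0b_1a_1\cdots b_ma_m\Big).
$$
Then $q\le K\ell$ and $q\le p+C$. Applying $p(a_i)\le K\ell(a_i)+C$ to each of the $m+1$ factors $a_i$ gives $p\le q+C$. The length function $q+\min\{\ell,1\}$ lies between $\min\{\ell,1\}$ and $(K+1)\ell$, so it is compatible. It is within $C+1$ of $p$, so it is maximal.
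\end{proof}

\begin{lemma}\label{lem:dich}
Suppose $\diam(G)=D<\infty$ and $\ell\in\PP$. If $p\le K\ell+C$ is a pseudolength function, then $\limsup p/\ell\le e^D\liminf p/\ell$. In particular, $p\in\PP$ as soon as $\limsup p/\ell>0$.
\end{lemma}

\begin{proof}
We have $p+\epsilon\ell\in\PP$, and so $\alpha(p+\epsilon\ell,\ell)\le D$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $N$ be a closed normal subgroup of a locally compact group $G$. If $N$ is compact, then $\diam(G/N)=\diam(G)$. If $G$ has bounded eccentricity, then $N$ is compact or cocompact.
\end{lemma}

\begin{proof}
For $p\in\PP$, the function $\bar p(x)=\inf_{n\in N}p(xn)$ is a pseudolength function that factors through $G/N$. If $N$ is compact, then $p-\bar p$ is bounded, and the first statement follows.

Now let $\rho$ be the word length function of a compact generating set. Every coset contains a point where $\bar\rho=\rho$. So $\limsup\bar\rho/\rho=1$ if $G/N$ is non-compact, while $\liminf\bar\rho/\rho=0$ if $N$ is non-compact. By Lemma \ref{lem:dich}, these cannot both occur.
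\end{proof}

\section{A characterisation of asymptotic sphericity}

The function $p[g,r]$ is a pseudolength function bounded by $p$, and $p[g,p(g)]=p$. Also $c\ell\le\ell_{g,c}\le\ell$, so $\ell_{g,c}\in\PP$. We write
$$
\lambda(g,c)=\limsup_{x\to\infty}\frac{\ell_{g,c}(x)}{\ell(x)}.
$$

\begin{lemma}\label{lem:comp}
If $p\le aq+C$ and $r+C\le as$, then $p[g,r]\le a\cdot q[g,s]+C$.
\end{lemma}

\begin{proof}
For any factorisation \eqref{eq:fact},
$$
\sum_i p(a_i)+mr\le a\sum_i q(a_i)+m(r+C)+C\le a\Big(\sum_i q(a_i)+ms\Big)+C.\qedhere
$$
\end{proof}

\main*

\begin{proof}
(2)$\Rightarrow$(1). Suppose (1) fails. After rescaling, some $p\in\PP$ satisfies
$$
\liminf p/\ell<c<1=\limsup p/\ell
$$
for some $c$. Given $a>1$, choose $C$ with $p\le a\ell+C$. There are arbitrarily large $g$ with $p(g)+C\le c\ell(g)$. For these, Lemma \ref{lem:comp} gives
$$
p=p[g,p(g)]\le a\,\ell_{g,c}+C,
$$
and so $\lambda(g,c)\ge1/a$. As $a>1$ was arbitrary, (2) fails.

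(1)$\Rightarrow$(2). Suppose that (1) holds but $\limsup_g\lambda(g,c)=1$, and fix $c<b<b'<1$. We construct $\ell=p_0\ge p_1\ge\ldots\ge b\ell$ in $\PP$ and elements $g_n,x_n$ with $\ell(g_n),\ell(x_n)>n$, so that
$$
\lim_{x\to\infty}\frac{p_n(x)}{\ell(x)}>b',\qquad p_n(g_n)\le b\,\ell(g_n),\qquad p_n(x_j)>b'\ell(x_j)\quad(1\le j\le n).
$$

Assume stage $n-1$ is complete. Pick $a$ with $b'<a<\lim p_{n-1}/\ell\le 1$, and then $C$ with $\ell\le a\inv p_{n-1}+C$. Choose $g_n$ with $a\lambda(g_n,c)>b'$, so large that
$$
\ell(g_n)>n,\qquad c\,\ell(g_n)+C\le b\,\ell(g_n),\qquad \ell(x_j)\le b\,\ell(g_n)\quad(j<n).
$$
Set $p_n=p_{n-1}[g_n,b\ell(g_n)]$. Then $b\ell\le p_n\le p_{n-1}$ and $p_n(g_n)\le b\ell(g_n)$. For $j<n$, a single use of the shortcut already costs at least $\ell(x_j)$, so $p_n(x_j)=p_{n-1}(x_j)$.

By Lemma \ref{lem:comp}, $\ell_{g_n,c}\le a\inv p_n+C$, whence
$$
\limsup p_n/\ell\ge a\lambda(g_n,c)>b'.
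$$
By (1) and Lemma \ref{lem:reg}, this upper limit is a limit. A sufficiently large $x_n$ now completes stage $n$.

The pointwise limit $p=\lim p_n$ is a pseudolength function with $b\ell\le p\le\ell$, so $p\in\PP$. But $p(g_n)\le b\ell(g_n)$ and $p(x_n)\ge b'\ell(x_n)$ for all $n$, which contradicts (1).

(3)$\Rightarrow$(2). Given $c$, apply (3) with $\epsilon=(1-c)/2$. The resulting factorisations give
$$
\ell_{g,c}(x)\le\ell(x)-\epsilon m\ell(g)\le(1-\epsilon\delta)\ell(x).
$$

(2)$\Rightarrow$(3). Put $c=1-\epsilon$ and choose $\delta>0$ with $\lambda(g,c)<1-\delta$ for all large $g$. For such $g$, every large $x$ has a factorisation with
$$
\sum_i\ell(a_i)+(1-\epsilon)m\ell(g)\le(1-\delta)\ell(x).
$$
This gives the second inequality of (3). Comparing it with $\ell(x)\le\sum_i\ell(a_i)+m\ell(g)$ gives $\epsilon m\ell(g)\ge\delta\ell(x)$, and hence the first.
\end{proof}

\twopoint*

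\begin{proof}
Fix a word length function $\rho=\rho_A\in\PP$, let $R=\sup_A\ell+1$, and let $p\in\PP$. Suppose that $\rho(g)=\rho(h)=n$ and $\ell(g)\le\ell(h)$. Some prefix $h'$ of a shortest word for $h$ satisfies $|\ell(h')-\ell(g)|\le R$. So $h'=ag^{\pm1}b$ with $\ell(a),\ell(b)=o(n)$, uniformly in $g$ and $h$. It follows that $\rho(h')\ge n-o(n)$, and hence that $\rho({h'}\inv h)=o(n)$. Therefore
$$
p(h)=p(h')+o(n)=p(g)+o(n).
$$
Thus $p(x)=f(\rho(x))+o(\rho(x))$, where $f(n)=\sup\{p(x)\mid\rho(x)=n\}$. Splitting shortest words shows that $f$ is subadditive. So $f(n)/n$ converges by Fekete's lemma, and $\alpha(p,\rho)=0$.
\end{proof}

To recover \cite[Theorem 1.1]{RZ}, let $\ell(g)=d(ga,a)$. If $|\ell(g)-\ell(h)|\le R$, the homogeneity hypothesis there provides $k\in G$ so that $\{ka,kha\}$ and $\{a,ga\}$ have Hausdorff distance less than a constant $\sigma(R)$. When $\ell(g)>2\sigma(R)$, one of the factorisations
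$$
h=k\inv\cdot g\cdot(g\inv kh),\qquad h=(k\inv g)\cdot g\inv\cdot(kh)
$$
has both outer factors of length less than $\sigma(R)$. So Theorem \ref{thm:twopoint} applies.

\section{Asymptotically spherical Polish groups}\label{sec:polish}

Let $X\ne0$ be a separable real Banach space and let $K$ be its group of linear isometries, with the strong operator topology. Assume that $K$ is \emph{globally bounded}, that is, all its compatible length functions are bounded. Then $\ell(g)=\norm{g0}$ belongs to $\PP$ for ${\sf Aff}(X)=K\ltimes X$ by \cite[Proposition 3.17]{Ros}. In \cite{RZ}, this group is shown to be asymptotically spherical when $X$ is almost transitive. The exact condition is a uniform form of convex transitivity; compare the uniformly big points of \cite{RT}.

\begin{thm}\label{thm:banach}
${\sf Aff}(X)$ is asymptotically spherical if and only if, for every unit vector $v$ and every $\epsilon>0$, there is $m$ so that each unit vector is within $\epsilon$ of an average of $m$ points of $Kv$.
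\end{thm}

\begin{proof}
Assume the condition, and let $g0=nv$ with $n>0$ and $\norm v=1$. Since $p=\ell_{g,c}$ vanishes on $K$, we may view it as a subadditive $K$-invariant function on $X$ with $p\le\norm\cdot$ and $p(nv)\le cn$. Given $\epsilon$, take $m$ as in the condition. Then $p(y)\le(c+\epsilon)\norm y$ whenever $\norm y=mn$. Cutting a long vector into collinear pieces of this norm and a bounded remainder, we get $\lambda(g,c)\le c+\epsilon$. So $\lambda(g,c)\le c$, and Theorem \ref{thm:main} applies.

Conversely, let $g$ be the translation by a unit vector $v$, and let $p=\ell_{g,1/2}$. As $p(g^k)=k/2$, sphericity gives $p/\ell\to1/2$. So, for a large integer $N$ and every unit vector $y$, we can write
$$
Ny=T_1v+\ldots+T_mv+z,\qquad T_i\in K,\qquad \norm z+\tfrac m2\le(\tfrac12+\epsilon)N.
$$
Since also $\norm z+m\ge N$, we get $\norm z\le2\epsilon N$ and $|m-N|\le2\epsilon N$. Adding or deleting terms, we see that $y$ is within $4\epsilon$ of an average of $N$ points of $Kv$.
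\end{proof}

\begin{example}
Let $X=C(2^\N)$, a classical convex-transitive space. By the Banach--Stone theorem, $K={\sf Homeo}(2^\N)\ltimes C(2^\N,\{\pm1\})$. The first factor is globally bounded by \cite[Theorem 5.2]{OB} and has three orbits on the second. So $K$ is globally bounded.

Let $\norm v=1$, and partition $2^\N$ into $k\ge2$ non-empty clopen sets $C_j$. Some homeomorphism maps the complement of $C_j$ into the open set where $|v|>1-\epsilon$. After correcting signs, we obtain $v_j\in Kv$ with $v_j>1-\epsilon$ off $C_j$. The average of the $v_j$ is within $\epsilon+2/k$ of the constant function $\mathbf 1$. Also, every unit vector is within $2/k$ of an average of $k$ continuous $\pm1$-valued functions. Hence every unit vector is within $\epsilon+4/k$ of an average of $k^2$ points of $Kv$, and ${\sf Aff}(X)$ is asymptotically spherical.

However, no $p\in\PP$ satisfies the hypothesis of Theorem \ref{thm:twopoint}. Indeed, let $y$ be a unit vector that vanishes somewhere. For each $n$, some integer $k$ satisfies $|p(ky)-p(n\mathbf 1)|\le p(y)$. The hypothesis would put $ky$ within $o(n)$ of $K\cdot n\mathbf 1$, whereas the distance is at least $n$.
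\end{example}

\begin{prop}
There are an asymptotically spherical Polish group $G$ and $\ell\in\PP$ for which condition (3) of Theorem \ref{thm:main}, with $\epsilon=1/12$, fails for every $\delta>1/2$.
\end{prop}

\begin{proof}
The group will be the isometry group of a Urysohn space with distances in a non-commutative monoid.

\emph{The monoid.} Write $T^s(t)=t+s$. Let $M_0$ consist of the identity and all increasing piecewise affine homeomorphisms $\phi$ of $\R$, with rational data, that commute with $T^P$ and satisfy $\phi\ge T^{P/4}$ for some $P\in\{1,2,4,\ldots\}$. Let $M$ be the countable set of pointwise minima of finitely many elements of $M_0$. Composition distributes over minima on both sides. So $M$ is closed under composition, under minima, and under the order-preserving anti-involution $\phi^*(t)=-\phi\inv(-t)$. Put $\norm\phi=\max_t(\phi(t)-t)$.

Each $\phi\in M\setminus\{{\rm id}\}$ commutes with $T^P$ for some $P\le4\norm\phi$. To see this, discard those terms of the minimum that never attain it. Each remaining term has $P/4\le\norm\phi$.

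\emph{The group.} An $M$-metric is an $M$-valued function $d$ that equals ${\rm id}$ exactly on the diagonal and satisfies $d(y,x)=d(x,y)^*$ and $d(x,z)\le d(x,y)d(y,z)$. Label the oriented edges of a finite connected graph by elements of $M\setminus\{{\rm id}\}$, with opposite orientations related by $*$. By distributivity, the minimum over paths of the composed labels is an $M$-metric. This construction gives free amalgams, so the finite $M$-metric spaces have a Fra\"iss\'e limit $\U$.

Let $G={\sf Aut}(\U)$, fix $o\in\U$ with stabiliser $K$, and set $\ell(x)=\norm{d(o,xo)}$. This is a continuous pseudolength function, and $d(o,xo)$ determines the double coset $KxK$. We need the following fact.
\begin{itemize}
\item[($*$)] Suppose that ${\rm id}\ne d(o,xo)\le\phi_1\cdots\phi_m$, with $\phi_i\in M\setminus\{{\rm id}\}$, and that each $\norm{\phi_i}$ is at most the number of $j\ne i$ with $\phi_j\ge T^1$. Then $x=x_1\cdots x_m$ with $d(o,x_io)=\phi_i$.
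\end{itemize}
Indeed, form a cycle from a path labelled $\phi_1,\ldots,\phi_m$ and a parallel edge labelled $d(o,xo)$. The assumptions ensure that the path metric retains every label. So the cycle embeds in $\U$ with the ends of the path at $o$ and $xo$, and ($*$) follows by transitivity.

The subgroup $K$ is bounded in $G$, by the independence argument of \cite[Chapter 6]{Ros}. Namely, let $V$ be the pointwise stabiliser of a finite set $B\ni o$. Choose $f\in K$ so that $fB$ is freely amalgamated with $B$ over $o$. Given $k\in K$, choose $f'\in K$ so that $f'B$ is freely amalgamated with $B\cup kB$ over $o$. Then both $f'$ and $k\inv f'$ lie in $VfV$, so $K\subseteq VfVf\inv V$. As these $V$ form a neighbourhood basis, $K$ is bounded.

Let $d(o,so)=T^1$. By ($*$), if $xo\ne o$ and $\ell(x)\le m$ with $m\ge2$, then $x\in(KsK)^m$. So $\ell$ dominates all compatible length functions up to constants. Adding a bounded compatible length function to $\ell$ therefore gives a maximal one, and $\ell\in\PP$.

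\emph{Sphericity.} Let $\phi=d(o,go)$ and $n=\norm\phi\ge1$. Take a period $P\le4n$ and a point $t_0$ with $\phi(t_0)=t_0+n$. Choose $j\in[1,P+1[$ with $n+j\in P\Z$. Then $T^j\phi$ translates $t_0+P\Z$ by $n+j$, so by monotonicity
$$
(T^j\phi)^m\ge T^{m(n+j)-P}.
$$
For large $x$, we apply ($*$) to this product with $m=\lceil(\ell(x)+P)/(n+j)\rceil$ and obtain $\ell_{g,c}(x)\le m(cn+j)$. As $j\le5n$, we get
$$
\lambda(g,c)\le\frac{cn+j}{n+j}\le1-\frac{1-c}6.
$$
By Theorem \ref{thm:main}, $G$ is asymptotically spherical.

\emph{The bound on $\delta$.} Let $\phi$ commute with $T^{16}$ and interpolate affinely the points $(-4,0)$, $(-3,3)$, $(0,4)$, $(12,16)$. Then $\phi=\phi^*\in M_0$ and $\norm\phi=6$. Let $\Phi\colon\R\to\R$ be continuous, with slope $0$ on $[-1,1]+16\Z$ and slope $1$ elsewhere. Then $\Phi(\phi(t))-\Phi(t)\le4$ for all $t$. Indeed, on $[0,12]$ the displacement of $\phi$ is $4$. For $t\in[-4,0]$, either $[t,\phi(t)]$ contains $[-1,1]$, or it has length at most $5$ and contains half of $[-1,1]$.

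Rescale both graphs by $2^k$ to get $\phi_k\in M_0$ and $\Phi_k$, and choose $g$ with $d(o,go)=\phi_k$. The function
$$
q(x)=\sup_t\big(\Phi_k(d(o,xo)(t))-\Phi_k(t)\big)
$$
is subadditive, and satisfies $\frac78\ell-O(2^k)\le q\le\ell$ and $q(g^{\pm1})\le\frac23\ell(g)$. Any factorisation as in (3), with $\epsilon=1/12$, therefore has
$$
\tfrac78\ell(x)-O(2^k)\le\sum_i\ell(a_i)+\tfrac23m\ell(g)\le\ell(x)-\tfrac14m\ell(g).
$$
So $m\ell(g)\le\frac12\ell(x)+O(2^k)$. Letting $x\to\infty$ for a fixed large $k$ gives $\delta\le1/2$.
\end{proof}

\section{Discrete and connected groups of bounded eccentricity}

We begin by computing $\diam(G)$ in three situations.
\begin{enumerate}
\item[(a)] $G$ is discrete with a normal subgroup $A\cong\Z^d$ of finite index, $V=A\otimes\R$, and $F$ is induced by conjugation. We give $V$ an invariant inner product.
\item[(b)] $G=F\ltimes V$ with $F\le{\sf O}(V)$ closed, and $A=V$.
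\item[(c)] $G$ is open in ${\sf Aut}(\mathfrak g)$, with $\mathfrak g$ semisimple without compact ideals. Here $K$ is a maximal compact subgroup, $V$ is a corresponding Cartan subspace, $A=\exp V$, and $F$ is induced by the normaliser $N_K(V)$.
\end{enumerate}
The passage to norms below is classical for coarsely geodesic metrics; see \cite{Bur,AM}.

\begin{prop}\label{prop:norms}
In each of these cases, $\diam(G)=-2\log w(F)\in[0,\infty]$.
\end{prop}

\begin{proof}
In each case, $A$ is identified with $V$ or with a lattice in $V$, and $G=BAB$ for a compact set $B$.

Every $F$-invariant norm $N$ on $V$ agrees on $A$ with some $p\in\PP$. In (a) and (b), $G$ acts properly and cocompactly on $V$ by affine maps with linear parts in $F$, with $A$ acting by its own translations. In (a), this uses $H^2(G/A,V)=0$. We then take $p(g)=N(g0)$. In (c), we take $p(k\exp(v)k')=N(v)$ for $k,k'\in K$. On the identity component $G^\circ$, this is the length function of the invariant Finsler metric defined by the Weyl-invariant norm $N$; see \cite{Pla,AM}. Its restriction to $G^\circ$ is invariant under conjugation by $K=(K\cap G^\circ)N_K(V)$. So $p$ is well defined and subadditive on $G=G^\circ K$.

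Conversely, let $p\in\PP$ and fix a lattice $\Lambda\subseteq A$. The limit $N(a)=\lim_np(na)/n$ is homogeneous and subadditive on $\Lambda$, and is comparable to $|a|$. So it extends to a norm on $V$. Given $\epsilon$, there is a finite set $E\subseteq\Lambda$ such that every large $a\in A$ is within $\epsilon|a|$ of some $ne$ with $e\in E$ and $n\in\N$. Hence $p/N\to1$ on $A$. Conjugation by a fixed element changes $p$ by a bounded amount, so $N$ is $F$-invariant. Therefore $\diam(G)$ is the $\alpha$-diameter of the set of $F$-invariant norms.

For a unit vector $u$, let $N_u=\max_{f\in F}|\langle fu,\cdot\rangle|$. Let $N$ be an invariant norm whose maximum on the unit sphere is $1$, attained at $u$. The supporting functional of $N$ at $u$ must be $\langle u,\cdot\rangle$, so
$$
w(F)\,|\cdot|\le N_u\le N\le|\cdot|.
$$
This bounds the diameter by $-2\log w(F)$. For the reverse inequality, let $u,v$ realise $w(F)$. Then $N_u(u)=N_v(v)=1$ and $N_u(v)=N_v(u)=w(F)$. So the norms $N_u+\epsilon|\cdot|$ and $N_v+\epsilon|\cdot|$ are at distance at least $2\log\frac{1+\epsilon}{w(F)+\epsilon}$. Let $\epsilon\to0$.
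\end{proof}

For $C_4\ltimes\Z^2$ we have $w(F)=\cos\frac\pi4$, which gives the value $\log2$ announced above.

\begin{prop}\label{prop:exp}
A finitely generated group of exponential growth has unbounded eccentricity. If it also contains an undistorted element of infinite order, then the word length functions of finite generating sets already have infinite $\alpha$-diameter.
\end{prop}

\begin{proof}
Let $\rho$ be a word length function with exponential growth rate $h>0$. Then $\sum_xe^{-s\rho(x)}$ converges for $s>h$ and diverges for $s<h$. Let $Z$ be its value at $s=2h$. Fix $0<c<1$ and choose $g_n\to\infty$ so quickly that
$$
\theta=2Z\sum_ne^{-2hc\rho(g_n)}<1.
$$
Let $p(x)$ be the infimum of $\sum_i\rho(a_i)+c\sum_j\rho(g_{n_j})$ over all factorisations $x=a_0g_{n_1}^{\pm1}a_1\cdots g_{n_m}^{\pm1}a_m$. Then $c\rho\le p\le\rho$ and $p(g_n)=c\rho(g_n)$. Summing over all factorisations gives
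$$
\sum_xe^{-2hp(x)}\le Z\sum_{m\ge0}\theta^m<\infty.
$$
This forces $\limsup p/\rho\ge\frac12$. So $\alpha(p,\rho)\ge\log\frac1{2c}$, and $c$ was arbitrary.

Now suppose $\tau=\lim\rho(t^n)/n>0$. Use only the single shortcut $g=t^n$, with $n$ so large that $\theta<1$ and $\rho(g)\le2n\tau$. Again $\limsup p/\rho\ge\frac12$, while
\begin{equation}\label{eq:power}
p(g^k)\le 2cnk\tau\le2c\,\rho(g^k)\qquad(k\ge1).
\end{equation}
So $\alpha(p,\rho)\ge\log\frac1{4c}$. Here $p$ is the length function of a Cayley graph whose edges have lengths at most some $L$. For $r>L$ and the finite set $S=\{x\mid p(x)\le r\}$, cutting geodesics gives $p/r\le\rho_S\le p/(r-L)+1$. Hence $\alpha(\rho_S,p)\to0$ as $r\to\infty$.
\end{proof}

Both conclusions apply to lattices in connected non-compact semisimple Lie groups with finite centre. Such lattices are finitely generated and non-amenable. They also contain elements of positive translation length on the symmetric space, and these are undistorted.

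\discrete*

\begin{proof}
Suppose $G$ has bounded eccentricity. By Proposition \ref{prop:exp}, it has polynomial growth. By Gromov's theorem \cite{Gro}, it then has a torsion-free nilpotent normal subgroup of finite index. The centre of this subgroup is an infinite normal subgroup $\Z^d$ of $G$, which has finite index by Lemma \ref{lem:normal}. The remaining assertions follow from Proposition \ref{prop:norms}, since a finite group is transitive on the lines of $\R^d$ only when $d=1$.
\end{proof}

\begin{prop}\label{prop:branch}
Suppose a finitely generated group $G$ has a normal subgroup $H=H_1\times\cdots\times H_k$ of finite index, whose factors are infinite and are permuted transitively by $G$. Then $\diam(G)\ge\log k$. In particular, finitely generated branch groups, such as Grigorchuk's group, have unbounded eccentricity.
\end{prop}

\begin{proof}
Let $\rho$ be a word length function on $G$. On $H$, consider $q_1(h)=\sum_i\rho(h_i)$ and $q_\infty(h)=\max_i\rho(h_i)$. Both are quasi-isometric to $\rho$, and both change by a bounded amount under conjugation by a fixed element of $G$. Extend either one to $G$ by $q(hs)=q(h)$, with $s$ in a finite transversal containing $1$. The extension is symmetric and subadditive up to an additive constant $C$. So the function equal to $\max\{q(x),q(x\inv)\}+C$ for $x\ne1$, and to $0$ at $1$, lies in $\PP$. Finally, $q_1/q_\infty$ equals $1$ on $H_1$, and tends to $k$ on the products $\prod_is_ihs_i\inv$, where $s_iH_1s_i\inv=H_i$ and $h\to\infty$ in $H_1$.
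\end{proof}

\connected*

\begin{proof}
Suppose $G$ has bounded eccentricity. By Lemma \ref{lem:normal}, $G/G^\circ$ is compact. So $G$ has a maximal compact normal subgroup, and the quotient by it is a Lie group with finitely many components \cite{MZ}. Pass to this quotient. By Lemma \ref{lem:normal}, every non-trivial closed normal subgroup is now cocompact.

If the radical of $G^\circ$ is non-trivial, then $G$ has a non-trivial closed connected abelian normal subgroup $A$. Its maximal torus is normal in $G$ and hence trivial, so $A\cong\R^d$. As $G/A$ is compact, the extension splits: $G=F\ltimes A$ with $F$ compact. The kernel of the action of $F$ is compact and normal, hence trivial. So we are in case (b).

Otherwise the Lie algebra $\mathfrak g$ is semisimple. If the kernel of the adjoint representation were cocompact, then $\mathfrak g$ would be compact, and so would $G^\circ$ by Weyl's theorem. So the kernel is trivial and $G$ is open in ${\sf Aut}(\mathfrak g)$. The compact ideals of $\mathfrak g$ would give a compact normal subgroup, so there are none. We are in case (c).

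All assertions now follow from Lemma \ref{lem:normal} and Proposition \ref{prop:norms}, once we note two facts about case (c). The Cartan subspaces of the simple ideals are pairwise inequivalent irreducible modules for the Weyl group, so $F$ is irreducible exactly when $G$ permutes these ideals transitively. And $F$ is finite, so it is transitive on lines exactly when $\dim V=1$.
\end{proof}

\section{Hyperbolic groups of bounded eccentricity}

We use the standard facts on projections and quasi-geodesics in hyperbolic spaces \cite{CDP}, and the classification of isometric actions in \cite[Section 3]{CCMT}.

\hyperbolic*

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial. For (3)$\Rightarrow$(2), note that $p(t^n)/|n|$ has a positive limit for every $p\in\PP$, and that $p(bt^nb')-p(t^n)$ is bounded for $b,b'\in B$.

Assume (1), put $D=\diam(G)$, and let $\rho\in\PP$ be a word length function with $\delta$-hyperbolic Cayley graph $X$. A cobounded action is never horocyclic. So $G$ contains a loxodromic $t$, and the action on $X$ is lineal, focal or of general type.

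In the lineal case, all cosets $x\langle t\rangle$ are uniform quasi-geodesics with the same pair of endpoints. Hence $G=\langle t\rangle B$ with $B$ bounded. In the focal case, the Busemann quasicharacter $\beta$ is a homogeneous quasimorphism with $|\beta|\le\rho$ and $\beta(t)\neq0$. Adding a constant to $|\beta|$ away from $1$ gives a pseudolength function, which lies in $\PP$ by Lemma \ref{lem:dich}. Each $x$ has a translate $t^{-n}x$ on which $\beta$ is uniformly bounded, so again $G=\langle t\rangle B$. This makes $X$ a quasi-line, so the focal case does not occur.

Suppose then that the action is of general type.

\begin{claim}
There is $C_0$ so that, for every $L$, each sufficiently long geodesic $[1,y]$ has a subsegment of length $L$ in the $C_0$-neighbourhood of a coset $u\langle t\rangle$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $c>0$ with $4ce^D<1$, and let $g=t^n$ with $n$ large. As in \eqref{eq:power}, $\liminf\rho_{g,c}/\rho\le2c$, whence $\limsup\rho_{g,c}/\rho<\frac12$. So every large $y$ has a factorisation \eqref{eq:fact} with
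$$
\sum_i\rho(a_i)+cm\rho(g)\le\tfrac12\rho(y).
$$
A nearest point projection $\pi$ to $[1,y]$ increases distances by at most a constant $C=C(\delta)$. Project the partial products of the factorisation. If each step $(u,ug^{\pm1})$ had projections at distance at most $c\rho(g)-C$, we would get $\rho(y)\le\frac12\rho(y)+C$, which is false for large $y$. So some such step has projections more than $c\rho(g)-C$ apart.

For large $n$, this distance exceeds $L$, and the segment between the two projections lies within a distance of $[u,ug^{\pm1}]$ that depends only on $\delta$. By the Morse lemma, $[u,ug^{\pm1}]$ is within a distance of $u\langle t\rangle$ that does not depend on $n$.
\end{proof}

Let $s_1,s_2,s_3$ be high powers of three pairwise independent loxodromics. For $i\neq j$, the Gromov products $(s_i|s_j)_1$ and $(s_i\inv|s_j\inv)_1$ are at most a constant $C_1$ that does not depend on the powers. Let $g\in G$. At most one $i$ has $(g\inv|s_i)_1>C_1+\delta$, and at most one has $(g|s_i\inv)_1>C_1+\delta$. So some $s=s_i$ has neither property.

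The broken geodesic through $1,g,gs,gsg,\ldots,(gs)^k$ thus has Gromov products at most $C_1+\delta$ at all corners. Suppose that $\rho(g)$ and the $\rho(s_i)$ exceed a threshold depending only on $C_1$ and $\delta$. By the local-to-global principle, $(gs)^k\to\infty$, and all the corners lie within a constant $C_2$ of $[1,(gs)^k]$, where $C_2$ is independent of $g$ and $k$.

Apply the claim with $L=3(\rho(g)+\rho(s)+2C_2)$ and $k$ large. The subsegment it provides contains the projections of two consecutive corners $z$ and $zg$. Both corners are therefore within $C_0+C_2$ of $u\langle t\rangle$. So $g\in B\langle t\rangle B$, where $B$ is the ball of radius $C_0+C_2$. Enlarging $B$ to contain the elements below the threshold proves (3).

Finally, let $G$ be locally compact and satisfy (1). In the lineal case, $G$ is compact-by-$\Z$, $D_\infty$, $\R$ or ${\sf Isom}(\R)$; see \cite[Section 1.1]{CCMT}. Otherwise the action is of general type, and $G$ is non-amenable. Let $G$ act continuously, properly and cocompactly on a proper geodesic hyperbolic space \cite[Section 2]{CCMT}. We may take $B$ compact in (3). Passing to limits gives $\partial G=Bt^+\cup Bt^-$, where $t^\pm$ are the endpoints of $t$. So $Gt^+=B't^+$ for a compact set $B'$, and the stabiliser of $t^+$ is cocompact. As the stabiliser of a boundary point, it is also amenable. By \cite[Theorem D]{CCMT}, a non-amenable hyperbolic locally compact group with a closed cocompact amenable subgroup is a rank one group modulo a compact normal subgroup.

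Conversely, the four elementary groups clearly satisfy (3). A rank one group is transitive on its compact boundary, which is therefore $Bt^+$ for a compact set $B$. Every point of the space is uniformly close to a ray from the base point, and hence to an orbit of $b\langle t\rangle$ for some $b\in B$. This gives (3).
\end{proof}

\section{Word length functions}

Let $\mathcal M$, $\mathcal L$ and $\mathcal W$ consist of the maximal length functions, the length functions in $\PP$, and the word length functions in $\PP$, respectively. In \cite[Section 5]{RZ}, it is asked how their diameters are related and whether they vanish simultaneously. Lemma \ref{lem:reg} gives
$$
\diam(\mathcal W)\le\diam(\mathcal L)=\diam(\mathcal M).
$$
It also shows that, in an asymptotically spherical group, $\alpha(\rho_A,\ell)=0$ for all $\rho_A\in\mathcal W$ and $\ell\in\mathcal M$. Hence the proposition on property (PL) in \cite[Section 1]{RZ} holds for every $\eta>1$, as was suspected there. The inequality above can be as strict as possible. The following example is a discrete-height analogue of the rough similarity of Riemannian metrics on Heintze groups \cite{LPX}.

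\begin{prop}
For $G=\Z\ltimes\Q_2$, where the generator $t$ of $\Z$ acts by multiplication by $2$, we have $\diam(\mathcal W)=0$ and $\diam(\mathcal M)=\infty$.
\end{prop}

\begin{proof}
The closed normal subgroup $\Q_2$ is neither compact nor cocompact, so $\diam(\mathcal M)=\infty$ by Lemma \ref{lem:normal}.

The group acts on the tree of balls of $\Q_2$, and the projection $\beta\colon G\to\Z$ records the change of height. Let $o=\Z_2$, let $\rho_A\in\mathcal W$, and put $b=\max_A|\beta|$. A word in $A^\pm$ for $x$ gives a chain from $o$ to $xo$ with bounded steps. This chain passes within bounded distance of the highest vertex of $[o,xo]$, and each step changes the height by at most $b$. So $\rho_A(x)\ge d(o,xo)/b-O(1)$.

Conversely, an element of $A^\pm$ with $\beta=b$ fixes a point of $\Q_2$ and is therefore conjugate to $t^b$. Hence $\rho_A(t^j)\le|j|/b+O(1)$. Every $x$ can be written as $t^{-k}ut^mu'$, with $u,u'\in\Z_2$, $k,m\ge0$ and $k+m=d(o,xo)$. Thus $\rho_A(x)=d(o,xo)/b+O(1)$, and any two elements of $\mathcal W$ are at $\alpha$-distance $0$.
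\end{proof}

\end{document}
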